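\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}

\title{A short proof of a $3k-4$ theorem for dense sets in $\Z/p\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P70, 11B13}

\begin{document}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Grynkiewicz proved the $3k-4$ conjecture in $\Z/p\Z$ for sets $A$ with $|2A|\leq(2+\alpha)|A|-3$ and $|2A|\leq 3p/4$, where $\alpha\approx0.136861$. We give a short proof of their theorem, with the same constants and the same conclusion. The only theorem on sumsets that it quotes is Freiman's classical $3k-4$ Theorem for one set of integers. The $3k-4$ Theorem for distinct summands and the extremal argument on pairs of subsets, on which the original proof rests, are not needed. The same method yields their variant for sets of density near $1/3$.
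\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime. For subsets $X,Y$ of $\Z$ or of $\Z/p\Z$ we write $X\pm Y=\{x\pm y:x\in X,\,y\in Y\}$ and $2X=X+X$. The complement of $X$ in $\Z/p\Z$ is written $\overline X$.

A finite set of integers with few sums must fill a large part of an arithmetic progression. Below doubling $3$, the sharp form of this principle is due to Freiman \cite{Freiman59}.

\begin{theorem}[Freiman's $3k-4$ Theorem]\label{thm:Z}
Every finite set $B\subseteq\Z$ with $|2B|\leq 3|B|-4$ lies in an arithmetic progression with at most $|2B|-|B|+1$ terms.
\end{theorem}

The expected counterpart modulo $p$ also predicts a long progression inside the sumset (see \cite[Conjecture 19.2]{Gr}).

\begin{conjecture}\label{conj}
If $A\subseteq\Z/p\Z$ is nonempty, $2A\neq\Z/p\Z$ and $|2A|=2|A|+r\leq\min\{3|A|-4,\,p-r-4\}$, then some arithmetic progressions $P_A,P_{2A}$ of equal difference satisfy
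\begin{equation}\label{eq:goal}
A\subseteq P_A,\qquad |P_A|\leq |A|+r+1,\qquad P_{2A}\subseteq 2A,\qquad |P_{2A}|\geq 2|A|-1.
\end{equation}
\end{conjecture}

Most partial results concern sparse sets. Freiman \cite{Freiman61} obtained $P_A$ when $|2A|\leq2.4|A|-3$ and $|A|<p/35$, and R{\o}dseth \cite{Rodseth} relaxed the second condition to $|A|<p/10.7$. Larger doubling constants are reached at lower densities in \cite{CSS,GR,LevSerra,LS}. For dense sets, Serra and Z\'emor \cite{SZ} handled doubling up to $2.0001$ for large $p$, and Grynkiewicz \cite{Gr24} has since treated $|2A|\leq2.01|A|-3$ in the whole conjectured range of densities. Our subject is the following theorem of Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite[Theorem 1.3]{CGG}, which allows both high density and a sizeable doubling constant.

\begin{theorem}\label{thm:main1}
Let $\alpha\approx0.136861$ be the real root of $4x^3+9x^2+6x-1$. If $A\subseteq\Z/p\Z$ is nonempty and
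\[
|2A|=2|A|+r\leq(2+\alpha)|A|-3,\qquad |2A|\leq\tfrac34p,
\]
then \eqref{eq:goal} holds for some arithmetic progressions $P_A,P_{2A}$ of equal difference.
\end{theorem}

Following Freiman, one proves such a result in two stages. A short Fourier argument finds a large subset of $A$ inside a progression occupying half of the group, and a combinatorial argument then passes from this subset to all of $A$. The second stage is easy for sparse sets (see \cite[Lemma 2]{LS}) and is the main difficulty for dense ones. In \cite{CGG} one chooses a pair of subsets $A',B'\subseteq A$ with rectifiable sumset and with $|A'|+|B'|$ maximal, subject to a size condition. The $3k-4$ Theorem for distinct summands is applied to $A'+B'$ and, after a series of estimates, to $-A'+\overline{A'+A}$, and this finally contradicts maximality. The high-density results of \cite{Gr24} use an adaptation of that argument.

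We keep the Fourier stage. We also keep the idea, which goes back to Vosper \cite{Vosper} and is central in \cite{CGG}, of passing to the complement of a sumset. The simplification comes from two observations about a single large subset $B\subseteq A$. First, the long progression that one finds in $\overline{2A}-B$ already covers more than half of the group. As it misses $A$, it confines $A$ to less than half of the group in one step, and no extremal pair is needed. Second, both $B$ and $\overline{2A}$ are known to be dense in intervals before their difference set is formed. Hence no inverse theorem for two summands is needed either, and a pigeonhole lemma, proved below in full, takes its place.

The applications to $m$-sum-free sets in \cite{CGG} rely on a variant \cite[Theorem 1.4]{CGG}, which we also recover. Only for this variant do we quote two further results, the Cauchy--Davenport Theorem and an estimate of Lev.

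\begin{theorem}\label{thm:main2}
Let $0<\eta<1$ and $\alpha=-\frac54+\frac14\sqrt{9+8\eta p\sin(\pi/p)/\sin(\pi\eta/3)}$. If $A\subseteq\Z/p\Z$ satisfies $2A\neq\Z/p\Z$ and
\[
|2A|=2|A|+r\leq(2+\alpha)|A|-3,\qquad \eta p\leq|A|\leq\tfrac13(p-r),
\]
then \eqref{eq:goal} holds for some arithmetic progressions $P_A,P_{2A}$ of equal difference.
\end{theorem}

All proofs are in Section \ref{sec:proof}. The combinatorial stage consists of Lemma \ref{lem:interval} and Proposition \ref{prop:narrow}, and the Fourier stage is Lemma \ref{lem:fourier}. Theorems \ref{thm:main1} and \ref{thm:main2} are then deduced in turn.

\section{Short proofs of bounds toward the $3k-4$ conjecture in $\Z/p\Z$}\label{sec:proof}

It costs nothing to treat the density of $2A$ as a parameter, so we prove Theorem \ref{thm:main1} in the general form given in \cite[Theorem 2.1]{CGG}.

\begin{theorem}\label{thm:general}
Let $0<\varepsilon\leq\frac34$, and define $\alpha>0$ by
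\begin{equation}\label{eq:alpha}
(1+2\alpha)^2(2+\alpha-\varepsilon)=9(1-\varepsilon).
\end{equation}
If $A\subseteq\Z/p\Z$ is nonempty, $|2A|=2|A|+r\leq(2+\alpha)|A|-3$ and $|2A|\leq\varepsilon p$, then \eqref{eq:goal} holds for some arithmetic progressions $P_A,P_{2A}$ of equal difference.
\end{theorem}

We write $[a,b]$ for the set of integers $x$ with $a\leq x\leq b$, and also for its image modulo $p$. An \emph{interval} in $\Z/p\Z$ is a progression of difference $1$, and $\ell(X)$ is the least size of an interval containing $X$. We call a subset of $\Z/p\Z$ \emph{narrow} if it lies in an arithmetic progression, of any difference, with at most $(p+1)/2$ terms.

Our first lemma is a form of a theorem of Bardaji and Grynkiewicz \cite[Theorem 1.1]{BG}, due to Freiman \cite{Freiman09} for equal summands. The proof uses their idea of separating the missing sums on the left from those on the right. It becomes brief once both sets are counted inside the same interval.

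\begin{lemma}\label{lem:interval}
Let $X,Y\subseteq\Z/p\Z$ be nonempty sets such that
\begin{enumerate}[\upshape(i)]
\item $\ell(X)+\ell(Y)\leq p+1$,
\item $\max\{\ell(X),\ell(Y)\}\leq|X|+|Y|-2$,
\item $|X+Y|\leq|X|+|Y|+\min\{|X|,|Y|\}-4$.
\end{enumerate}
Then $X+Y$ contains an interval of size $|X|+|Y|-1$.
\end{lemma}

\begin{proof}
Assume by symmetry that $\ell(Y)\leq\ell(X)=M+1$, and translate the sets so that $X\subseteq[0,M]$ and $Y\subseteq[0,\ell(Y)-1]$. By (i) no sum exceeds $p-1$, so we may work in $\Z$. Put
\[
U=\{u\in[0,M]:u\notin X+Y\},\qquad V=\{v\in[0,M]:M+v\notin X+Y\}.
\]
Both sets are disjoint from $Y$, because $0,M\in X$. Write $w(I)=|X\cap I|+|Y\cap I|$. If $u\in U$, then $X\cap[0,u]$ and $u-(Y\cap[0,u])$ are disjoint subsets of $[0,u]$. If $v\in V$, then $X\cap[v,M]$ and $M+v-(Y\cap[v,M])$ are disjoint subsets of $[v,M]$. Thus
\begin{equation}\label{eq:box}
w([0,u])\leq u+1,\qquad w([v,M])\leq M-v+1,
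\end{equation}
and these bounds hold trivially for $u=-1$ and $v=M+1$ as well.

We claim that $u<v$ for all $u\in U$ and $v\in V$. If not, take $u\in U$ and $v\in V$ with $u-v\geq0$ as small as possible. Adding the bounds \eqref{eq:box} gives $|X|+|Y|+w([v,u])\leq M+1+|[v,u]|$, so by (ii),
\[
|[v,u]\setminus Y|\geq|X|+|Y|-M-1\geq2.
\]
In particular $v<u$. The minimality of $u-v$ now shows that $U$, $V$ and $W=Y\cup[v+1,u-1]$ are pairwise disjoint subsets of $[0,M]$, and the last display gives $|W|\geq|X|+2|Y|-M-3$. Therefore
\[
|X+Y|\geq2M+1-|U|-|V|\geq M+|W|\geq|X|+2|Y|-3,
\]
contrary to (iii). This proves the claim.

Let $u=\max(U\cup\{-1\})$ and $v=\min(V\cup\{M+1\})$, so that $u<v$. Then $X+Y$ contains $[u+1,M+v-1]$, which has $M+v-u-1$ elements. This is enough, since by \eqref{eq:box},
\[
|X|+|Y|=w([0,M])\leq(u+1)+2(v-u-1)+(M-v+1)=M+v-u.\qedhere
\]
\end{proof}

From now on $A\subseteq\Z/p\Z$ is a nonempty set, and
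\[
n=|A|,\qquad s=|2A|=2n+r,\qquad C=\overline{2A}.
\]
The next proposition replaces the extremal argument of \cite{CGG}.

\begin{proposition}\label{prop:narrow}
Suppose that $A$ has a narrow subset $B$ of size $m$, and that $q=s-m+1$ satisfies
\begin{equation}\label{eq:q}
q\leq2m-3,\qquad 2q\leq p-1.
\end{equation}
Then \eqref{eq:goal} holds for some arithmetic progressions $P_A,P_{2A}$ of equal difference. In particular, this is the case if $3m>s+3$ and $s\leq\frac34p$.
\end{proposition}

\begin{proof}
The first condition in \eqref{eq:q} says that $3m\geq s+4$. When $s\leq\frac34p$ it implies the second, as $2q\leq(4s-2)/3<p$. So only the first assertion needs proof. We are free to translate $A$ and $B$ together, and to dilate them by a nonzero residue.

\medskip\noindent\textbf{Step A.} \emph{After a dilation, $\ell(B)\leq q$ and $2A$ contains an interval of size $2m-1$.}

\smallskip
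Since $B$ is narrow, we may assume that $B\subseteq[0,(p-1)/2]$. Regarded as a set of integers, $B$ then has as many sums as it has modulo $p$, and $|2B|\leq s\leq3m-4$. By Theorem \ref{thm:Z} it lies in a progression with at most $q$ terms, whose difference lies in $[1,p-1]$ because $m\geq2$. Dilating by the inverse of this difference gives $\ell(B)\leq q$. By \eqref{eq:q}, Lemma \ref{lem:interval} applies with $X=Y=B$, and it gives the required interval in $2B\subseteq2A$.

\medskip
If $B=A$, then $q=n+r+1$ and Step A is exactly \eqref{eq:goal}. Moreover, \eqref{eq:q} remains true when $m$ is increased to $n$. It therefore suffices to prove the following, for we can then apply Step A with $A$ in place of $B$.

\medskip\noindent\textbf{Step B.} \emph{The set $A$ is narrow.}

\smallskip
We may assume that $n\geq m+1$. We check the hypotheses of Lemma \ref{lem:interval} for $X=C$ and $Y=-B$. Here
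\[
|C|+|B|=p+1-q,
\]
and $C$ is nonempty because $m\leq\ell(B)\leq q<p/2$. Step A and \eqref{eq:q} give
\[
\ell(C)\leq p-2m+1\leq p-q-2,\qquad \ell(-B)\leq q\leq p-q-1,
\]
whence (i) and (ii). Next, $C-B$ is disjoint from $A$, since $c-b=a$ would put $c$ in $2A$. So
\[
|C-B|\leq p-m-1=|C|+|B|+(q-m+2)-4.
\]
The two conditions in \eqref{eq:q} give $q-m+2\leq|B|$ and $q-m+2\leq|C|$ respectively, whence (iii). Thus $C-B$ contains an interval of size $p-q$. This interval misses $A$, so $\ell(A)\leq q<p/2$.
\end{proof}

It remains to find a large narrow subset. This is Freiman's argument \cite{Freiman61}, with R{\o}dseth's refinement \cite{Rodseth}, as used in \cite{CGG}. Nothing in the next lemma is new, but we include a proof, with an averaging argument for Freiman's inequality on half circles (see \cite{Lev} for that inequality and its extensions). Write $S_X(d)=\sum_{x\in X}e^{2\pi idx/p}$.

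\begin{lemma}\label{lem:fourier}
Suppose that $s<p$. Let $m$ be the largest size of a narrow subset of $A$, and let $\rho=\max_{d\neq0}|S_A(d)|$. Then
\[
2m-n\;\geq\;\rho\;\geq\;n\sqrt{\frac{n(p-s)}{s(p-n)}}.
\]
\end{lemma}

\begin{proof}
As $2A$ misses $C$, we have $\sum_{d\in\Z/p\Z}S_A(d)^2S_C(-d)=0$. Isolating the term $d=0$, and using the Cauchy--Schwarz inequality and Parseval's identity, we get
\[
n^2(p-s)\leq\rho\sum_{d\neq0}|S_A(d)||S_C(-d)|\leq\rho\sqrt{n(p-n)}\sqrt{s(p-s)}.
\]
This is the second inequality.

For the first, choose $d\neq0$ with $S_A(d)=\rho e^{i\theta}$, and let $N(t)$ count the $a\in A$ with $\cos(2\pi da/p-t)>0$. An open half circle contains at most $(p+1)/2$ of the $p$-th roots of unity, and they are consecutive, so $N(t)\leq m$. For almost every $t$ we have $N(t)+N(t+\pi)=n$, and hence $|N(t)-n/2|\leq m-n/2$. Since $\int_{\phi-\pi/2}^{\phi+\pi/2}e^{it}\,dt=2e^{i\phi}$, we also have $\int_0^{2\pi}N(t)e^{it}\,dt=2S_A(d)$. Consequently
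\[
2\rho=\int_0^{2\pi}\Big(N(t)-\frac n2\Big)\cos(t-\theta)\,dt\leq4\Big(m-\frac n2\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
From $s/n<2+\alpha$, $s/p\leq\varepsilon$ and \eqref{eq:alpha} we obtain
\[
\frac{n(p-s)}{s(p-n)}=\frac{1-s/p}{s/n-s/p}>\frac{1-s/p}{2+\alpha-s/p}\geq\frac{1-\varepsilon}{2+\alpha-\varepsilon}=\Big(\frac{1+2\alpha}{3}\Big)^2.
\]
By Lemma \ref{lem:fourier}, $A$ has a narrow subset whose size $m$ satisfies $2m-n>(1+2\alpha)n/3$. Thus $3m>(2+\alpha)n\geq s+3$, and Proposition \ref{prop:narrow} applies.
\end{proof}

\begin{remark}
Condition \eqref{eq:q} does not require $s\leq\frac34p$, so the same proof gives results at slightly higher densities, a possibility noted in \cite[Remark 2.4]{CGG}. For example, if $s\leq2.08n-3$ and $s\leq0.76p$, then Lemma \ref{lem:fourier} gives $2m>1.426n>0.685(s+3)$. Hence $3m>s+3$ and $2q<1.315s<p$, and \eqref{eq:goal} follows.
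\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Take $\varepsilon=\frac34$ in Theorem \ref{thm:general}. Then \eqref{eq:alpha} reads $4\alpha^3+9\alpha^2+6\alpha-1=0$.
\end{proof}

For the variant, Proposition \ref{prop:narrow} is used unchanged. As in \cite{CGG}, the inequality $\rho\leq2m-n$ is sharpened by means of \cite[Theorem 2]{Lev}, which states the following. Suppose that $n$ points of the unit circle are at mutual arc distance at least $\delta>0$, that every open half circle contains at most $m$ of them, and that $m\delta\leq\pi$. Then their sum has modulus at most $\sin((m-n/2)\delta)/\sin(\delta/2)$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The definition of $\alpha$ gives
\[
\gamma(1+2\alpha)(2+\alpha)=3,\qquad\text{where}\quad\gamma=\frac{3\sin(\pi\eta/3)}{\eta p\sin(\pi/p)}\geq\frac{\sin(\pi\eta/3)}{\pi\eta/3}>\frac13.
\]
Hence $\alpha<1$, while the Cauchy--Davenport bound $s\geq2n-1$ forces $\alpha>0$. The hypothesis $n\leq(p-r)/3$ means that $s+n\leq p$. As $n\leq s<3n$, we get $n\leq p/2$ and $s<\frac34p$.

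Let $m$ and $\rho$ be as in Lemma \ref{lem:fourier}. By Proposition \ref{prop:narrow}, it is enough to show that $3m>(2+\alpha)n$. Suppose not, and put $k=(1+2\alpha)n/3$. Then $0\leq2m-n\leq k$ and $\eta p/3\leq k\leq p/2$. Lev's estimate applies with $\delta=2\pi/p$, because $m\leq n\leq p/2$. Since $\sin x$ increases and $(\sin x)/x$ decreases on $(0,\pi/2]$, it yields
\[
\rho\leq\frac{\sin(\pi k/p)}{\sin(\pi/p)}\leq\gamma k=\frac{n}{2+\alpha}<\frac{n^2}{s}.
\]
But $s(p-s)-n(p-n)=(s-n)(p-s-n)\geq0$, so Lemma \ref{lem:fourier} gives $\rho\geq n^2/s$, a contradiction.
\end{proof}

\end{document}
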